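# Growth laws and damping of log-time oscillations in sheared mixtures with vanishing mobility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study phase ordering in shear flow with mobility $(1-\phi^2)^\alpha$, $\alpha>0$, in the self-consistent approximation. No scaling ansatz is made. For every initial structure factor in a broad class and every dimension $d\ge2$, we prove that the transverse domain size has order $(t/\ln t)^{1/2(2+\alpha)}$ and that the size along the flow is larger by the strain $\gamma t$. The bounds hold at all late times on one side and for a positive fraction of the time on the other. We then decide whether the vanishing mobility damps the log-time oscillations. For $d\ge3$ it does: perturbations of the scaling state decay as $t^{-\sigma(\alpha)}$, and $\sigma$ is obtained exactly. For $d=2$ it does not, whatever the value of $\alpha$: almost every solution fails to reach the scaling state.

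## 1 Introduction

After a quench into the coexistence region, a binary mixture coarsens with a characteristic length that grows as a power of time [1]. In a deep quench transport through the bulk is suppressed. This is modelled by a mobility depending on the order parameter [2,3], such as $\Gamma=(1-\phi^2)^\alpha$ [4]. The self-consistent approximation, which is the large-$N$ limit of the vector model, then gives multiscaling [5] and the length $(t/\ln t)^{1/2(2+\alpha)}$ [4].

Shear makes the growth anisotropic [6]. For constant mobility, numerical solutions of the self-consistent equation show oscillations periodic in $\ln t$ [7,8]. The asymptotic solution of Rapapa and Bray [9] contains none.

Gonnella, Lamura and Suppa [10] treated shear with $\alpha>0$. From a scaling ansatz they obtained the exponents
$$z_y=\frac1{2(2+\alpha)},\qquad z_x=1+z_y .$$
They found damped oscillations numerically in $d=2$ and attributed the damping to the vanishing mobility. Rapapa [11] then assumed $1-\langle\phi^2\rangle\sim(\ln t/t)^{1/(2+\alpha)}$ and constructed a consistent multiscaling solution. He obtained the logarithmic corrections, and regarded the oscillations as transients.

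Both calculations assume the late-time form of the solution. Neither shows that this form is reached, and neither gives a damping rate. There is also a difficulty peculiar to $\alpha>0$. The mobility vanishes as the system orders, so the evolution might stall for long periods and follow a different growth law.

In this paper we prove that stalling does not occur, and we obtain the growth laws of [10,11], logarithms included, for all admissible initial data. Removing the ansatz is necessary, because it turns out to be false for almost all data in $d=2$, the case studied numerically in [10]. In $d\ge3$ the scaling state is attracting, and we calculate its damping exponent.

Section 2 introduces the model. Section 3 proves the growth laws (Theorem 1). Section 4 treats the oscillations (Theorem 2). Section 5 evaluates the damping exponent and discusses the results.

## 2 The model

The structure factor obeys [10]
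$$\partial_tC=\gamma k_x\partial_{k_y}C+2\Gamma k^2(a-k^2)C,\qquad \Gamma=a^\alpha,\quad a=1-S,\quad S=\int C\,d\vec k, \tag{1}$$
where $(2\pi)^{-d}$ is absorbed in $d\vec k$. Throughout, $\alpha>0$, $\gamma>0$ and $d\ge2$.

We impose the cutoff on the initial condition. A datum $C_0$ is *admissible* if it is continuous and positive on a compact convex neighbourhood $\Sigma$ of the origin, vanishes outside $\Sigma$, and has $S(0)<1$. A flat spectrum with a cutoff is an example.

Label each mode by its initial wavevector $\vec p$, and put $\vec k(s)=\vec p-\gamma sp_x\vec e_y$ and $K(s)=|\vec k(s)|^2$. As in [9,11], integration along the characteristics gives
$$C(\vec k(t),t)=C_0(\vec p)\,e^{\Phi_t(\vec p)},\qquad \Phi_t=2\int_0^t\Gamma\,(aK-K^2)\,ds. \tag{2}$$
We write $\langle\cdot\rangle_t$ for the average over $\vec p$ with weight $C_0e^{\Phi_t}/S(t)$. The domain sizes are $R_x=\langle k_x^2\rangle^{-1/2}$ and $R_\perp=\langle k^2-k_x^2\rangle^{-1/2}$, so that $R_\perp=R_y$ in $d=2$.

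Since $K$ is quadratic in $s$,
$$\Phi_t=2\sum_{j=0}^2b_j[K]_j-2\sum_{j=0}^4m_j[K^2]_j,\qquad b_j=\int_0^ts^ja^{1+\alpha}ds,\quad m_j=\int_0^ts^ja^\alpha ds,$$
where $[\,\cdot\,]_j$ is the coefficient of $s^j$. Thus (1) is a system of eight ordinary differential equations for these moments.

Starting the moments from nonzero values multiplies $C_0$ by the exponential of a polynomial. The admissible data obtained in this way form the *family* of $C_0$, an open subset of $\mathbb R^8$. "Almost every" refers to Lebesgue measure on a family. In $d=2$ the family consists of the admissible functions $C_0e^{P_2+P_4}$, with $P_2,P_4$ arbitrary homogeneous polynomials of degrees two and four.

Differentiating $S$ gives
$$\dot a=2\Gamma S\,\langle K(t)^2-aK(t)\rangle_t\ge-\tfrac12a^{2+\alpha}. \tag{3}$$
Hence the solution exists for all times, with
$$(1+t)^{-1/(1+\alpha)}\lesssim a<1. \tag{4}$$
The symbols $\lesssim,\gtrsim,\asymp$ denote inequalities up to constants independent of time. We use the notation
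$$\theta=\frac1{2+\alpha},\qquad L=\ln t,\qquad a_*(t)=(L/t)^\theta,\qquad \Lambda_0=1+\frac{d\theta}2 .$$

## 3 The scaling behavior

**Theorem 1.** *For every admissible datum and all large $t$,*
$$a\lesssim a_*,\qquad R_\perp\gtrsim\Big(\frac t{\ln t}\Big)^{\theta/2},\qquad R_x\gtrsim\gamma t\Big(\frac t{\ln t}\Big)^{\theta/2}.$$
*Each of the three opposite inequalities holds on a subset of $[t,2t]$ of measure $\gtrsim t$. Moreover, $\ln\max_{\vec k}C=\Lambda_0\ln t+O(\ln\ln t)$.*

In particular, the averages of $a$, $R_\perp^{-2}$ and $(\gamma t/R_x)^2$ over $[t,2t]$ are all $\asymp a_*$.

### 3.1 Preliminary estimates

Put $b=b_0$, $m=m_0$ and $\Lambda=\max_\Sigma\Phi_t\ge0$. On $\Sigma$ we have $|\nabla\Phi_t|\lesssim t^5$, so $t^{-5d}e^\Lambda\lesssim S<1$. Hence $\Lambda\lesssim L$ and $S\gtrsim t^{-5d}$.

For a small constant $c$, the mode with $p_x=0$ and $K=cb/m$ lies in $\Sigma$ and has $\Phi_t\ge cb^2/m$. Combining this with Hölder's inequality $m^{1+\alpha}\le tb^\alpha$ gives
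$$b^2\lesssim Lm,\qquad b\lesssim ta_*^{1+\alpha},\qquad m\lesssim ta_*^\alpha. \tag{5}$$

Let $N_t=\int_0^t\Gamma K^2ds$. The identity $2\Phi_t(\vec p/\sqrt2)=\Phi_t(\vec p)+N_t(\vec p)$ implies $\Phi_t\le2\Lambda-N_t$. For a large constant $c_1$, the modes with $N_t>c_1L$ therefore have weight $O(t^{-10})$. They are negligible in all the averages below. We call the other modes *active*; the maximizer of $\Phi_t$ is one of them.

We shall use the following comparison twice:

$(*)$ If $\kappa\gtrsim a_*(t)$ bounds $K(s)$ on the modes active at time $s$, for all $s\in[t/2,t]$, then $a(t)\lesssim\kappa$.

Indeed, (3) gives $\dot a\le O(t^{-6})$ whenever $a\ge\kappa$, and (5) shows that $a\lesssim a_*$ somewhere in $[t/2,t]$.

By (4) and the equivalence of norms on quadratic polynomials, $N_t\gtrsim t^{1/(1+\alpha)}\sup_{[0,t]}K^2$. Active modes thus have $\sup_{[0,t]}K\lesssim L^{1/2}t^{-1/(2+2\alpha)}$. By $(*)$, $a\to0$, and we may assume $S\ge1/2$.

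The active modes also occupy a volume smaller than a negative power of $t$. Consequently all but a vanishing fraction of the weight has $\Phi_t\gtrsim L$. Since $\Phi_t\le2b\sup K$, (5) yields
$$\Big\langle\sup_{[0,t]}K\Big\rangle_t\gtrsim(L/m)^{1/2}. \tag{6}$$

Finally, for $r<s$ we have $\langle e^{\Phi_s-\Phi_r}\rangle_r=S(s)/S(r)$ and $\langle e^{\Phi_r-\Phi_s}\rangle_s=S(r)/S(s)$. Jensen's inequality and $-\ln S\le2a$ give
$$\int_r^s\Gamma a\,\langle K(\xi)\rangle_r\,d\xi\le\int_r^s\Gamma\,\langle K(\xi)^2\rangle_r\,d\xi+a(r), \tag{7}$$
$$\int_r^s\Gamma\,\langle K(\xi)^2\rangle_s\,d\xi\le\int_r^s\Gamma a\,\langle K(\xi)\rangle_s\,d\xi+a(s). \tag{8}$$

### 3.2 Absence of stalling

A stalled system would have to keep its weight near $\vec k=0$ while the flow carries each mode away. We show that this is impossible by an iteration of De Giorgi's type [12].

**Lemma 1.** *Fix $M$. Suppose that $t$ is large and $m(2t)\le Mm(t/2)$, and put $A=[L/m(2t)]^{1/2}$. Then $\int_Ia^\alpha\,ds\gtrsim tA^\alpha$ for every interval $I\subset[t,2t]$ of length at least $t/2$. The constant may depend on $M$.*

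*Proof.* Measure time in units of $t$ and $K$ in units of $A$. Put
$$u=a/A,\qquad q=\gamma tp_x/\sqrt A,\qquad \epsilon=t^{-1/(1+\alpha)}/A .$$
By (5), $A\gtrsim a_*$, so $\epsilon\to0$. By (4), $u\gtrsim\epsilon$. The last terms of (7) and (8) become $\epsilon^{1+\alpha}u$, and (3) implies
$$\epsilon^{1+\alpha}u^{-\alpha}u'\ge S\big(\langle K(s)^2\rangle_s-u^2\big). \tag{9}$$

Call $s\in[1,2]$ *$h$-quiet* if $\langle K(s)^2\rangle_s\le h^4$ and $u(s)\le1/h$. The triangle inequality gives
$$\big|\sqrt{K(\xi)}-|q||\xi-s|\big|\le\sqrt{K(s)} .$$
At a quiet time with $h$ small, (6) therefore gives $\langle q^2\rangle_s\gtrsim1$. The bound $N\lesssim L$, restricted to $\xi\le1/2$, gives $\langle q^4\rangle_s\lesssim m(2t)/m(t/2)\lesssim1$. Hence, for a constant $c_2$,
$$\langle K(\xi)\rangle_s\gtrsim|\xi-s|^2\ \ \text{if }|\xi-s|\ge c_2h,\qquad \langle K(\xi)^2\rangle_s\lesssim(|\xi-s|+h)^4. \tag{10}$$

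Take $J=[x,y]\subset[1,2]$ of length at least $1/4$, and set $X=\int_Ju^\alpha\gtrsim\epsilon^\alpha$. Suppose that every subinterval of $J$ of length $h$ contains an $h$-quiet time, and that
$$\epsilon^{1/6}\le h\le\ell/(2c_2+2),\qquad 2\ell<y-x .$$

Cover $[x+\ell,y]$ by $O(1/h)$ subintervals $[\xi_0,\xi_0+h]$ with bounded overlap. For each one choose a quiet time $r\in[\xi_0-(c_2+1)h,\xi_0-c_2h]$. Equations (7) and (10) give
$$h^2\int_{\xi_0}^{\xi_0+h}u^{1+\alpha}\lesssim h^4\int_r^{\xi_0+h}u^\alpha+\epsilon^{1+\alpha}/h .$$
Summing,
$$\int_{x+\ell}^yu^{1+\alpha}\lesssim h^2X+\epsilon^{1+\alpha}h^{-4}\lesssim h^2X .$$
Now apply (8) from $x+\ell$ to a quiet time $s\in[y-h,y]$. On $[x+\ell,y-\ell]$ we have $\langle K^2\rangle_s\gtrsim\ell^4$, while $\langle K\rangle_s\lesssim1$ throughout $J$. Therefore
$$\int_{x+\ell}^{y-\ell}u^\alpha\lesssim\ell^{-4}h^2X. \tag{11}$$

If $X$ is small, quiet times have the required density for $h=X^\nu$, $\nu=1/(2+6\alpha)$. First, $h^6\gtrsim\epsilon^{6\alpha\nu}\gg\epsilon$. Second, the set where $u>h^2/4$ has measure $\lesssim Xh^{-2\alpha}\ll h$.

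On a subinterval of length $h$, integrate (9) over the remaining times, those with $u\le h^2/4$. The left side is the derivative of a function of $u$, and contributes $O(\epsilon h^2)=O(h^8)$. Thus $\int\langle K^2\rangle\le h^5/4$ on a set of measure at least $h/2$, and this set contains a quiet time.

Starting from $I$, remove $\ell_n=2^{-n-4}$ from both ends at step $n$. All the intervals have length at least $1/4$. By (11), their integrals satisfy
$$X_{n+1}\lesssim16^nX_n^{1+2\nu}$$
as long as $X_n^\nu/\ell_n$ is small. If $X_0$ were below a suitable constant, induction would give $X_n^\nu\le4^{-n}X_0^\nu$ for all $n$. This contradicts $X_n\gtrsim\epsilon^\alpha$. ∎

### 3.3 Proof of Theorem 1

Let $f=m/(ta_*^\alpha)$, which is bounded above by (5). If $m(2t)\le4m(t/2)$, Lemma 1 gives $f(2t)\gtrsim1$. Otherwise $f(2t)\ge f(t/2)$, because $ta_*^\alpha=t^{2\theta}L^{1-2\theta}$ and $2\theta<1$. It follows that $f\asymp1$. Lemma 1 therefore applies at all large times, with $A\asymp a_*$.

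Each of the intervals $[t/8,t/4]$ and $[t/2,t]$ now has $\int\Gamma\gtrsim ta_*^\alpha$. An active mode thus has $K\lesssim a_*$ at some time in each of them. Since $\vec k(s)$ is affine in $s$,
$$|\vec p|\lesssim a_*^{1/2},\qquad \gamma t|p_x|\lesssim a_*^{1/2}.$$
Together with $(*)$, this proves the first three inequalities.

These bounds define a box of volume $V\asymp a_*^{d/2}/t$. In coordinates scaled to the box, $\Phi_t/L$ is a polynomial with bounded coefficients. Hence $VL^{-d}e^\Lambda\lesssim1\lesssim Ve^\Lambda$, and
$$\Lambda=\Lambda_0L+O(\ln L). \tag{12}$$
This is the assertion about $\max C$. It also shows that the weight concentrates on modes with $\Phi_t/L\to\Lambda_0$.

The opposite inequality for $a$ follows from Lemma 1 and the upper bound.

For $R_\perp$, use the units of Lemma 1 and fix a small $h$. If the times with $\langle K^2\rangle>h^4$ had measure less than $h$ in $[1,2]$, then (11) with $\ell=1/4$ would contradict Lemma 1. At those times $\langle K\rangle\gtrsim1$, since $K\lesssim1$ on active modes. The contribution of $k_x^2$ is negligible.

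Suppose the opposite inequality for $R_x$ fails. Along some sequence $t\to\infty$ we then have $\langle q^2\rangle_s\to0$ for almost every $s\in[1,2]$. By the upper bound on $a$, the functions $b(st)/(ta_*^{1+\alpha})$ and $m(st)/(ta_*^\alpha)$ converge on a subsequence to absolutely continuous functions $\hat b(s)$ and $\hat m(s)$. Lemma 1 gives $\hat m(2)>\hat m(1)>0$.

By (12), the limit $2\int_0^s(K\,d\hat b-K^2d\hat m)$ of $\Phi_{st}/L$ has maximum $\Lambda_0$. For almost every $s$ it is attained at $q=0$, where $K$ is constant. Optimizing the constant gives
$$K=\hat b/2\hat m,\qquad \hat b^2=2\Lambda_0\hat m .$$
The maximizing wavevector can be taken along $y$. Stationarity in $q$ then gives $\int_0^s\xi\,(d\hat b-2K\,d\hat m)=0$. After integration by parts this reads
$$\hat b(s)\int_0^s\hat b=2\Lambda_0\int_0^s\hat m .$$
Differentiation gives $\hat b'=0$ on $[1,2]$. Thus $\hat m$ is constant there, a contradiction. ∎

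## 4 The log-time oscillations

### 4.1 The scaling state

We say that a solution *settles* if $a/a_*$ has a limit $a_0$. In that case, measuring $K$ in units of $a_0a_*$ and time in units of $t$, we have $\Phi_t/L\to2a_0^{2+\alpha}F$, where
$$F=\int_0^1(s^{\theta-1}K-s^{2\theta-1}K^2)\,ds,\qquad K=(v-qs)^2+w^2 .$$
In $d=2$ one has $w=0$. Equation (12) fixes the amplitude through $2a_0^{2+\alpha}F_*=\Lambda_0$, with $F_*=\max F$. This is Rapapa's solution [11]. We set $\bar a=a_0a_*$.

A solution necessarily settles if $R_\perp a_*^{1/2}$ converges. To see this, suppose $\langle K\rangle/a_*\to\kappa$, which is positive by Theorem 1. By (3) and (4), $a$ relaxes towards $\langle K^2\rangle/\langle K\rangle\ge\langle K\rangle$ at a rate much larger than $1/t$. Hence $\liminf a/a_*\ge\kappa$.

A mode with $\Phi_t/L\to\Lambda_0$ and $K(t)\le(\kappa-\delta)a_*$ would then increase its $\Phi$ by an amount $\gtrsim L$ during a short interval $[t,(1+\delta')t]$. This violates (12). The bounded variable $K/a_*$, whose mean tends to $\kappa$, must therefore concentrate at $\kappa$. It follows that $a/a_*\to\kappa$.

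We need the maximizer $K_*$ of $F$ for all $\alpha$; the cases $\alpha=1,2$ are tabulated in [11]. Put
$$g=1+\theta,\qquad \rho=\sqrt{(4g^2-1)/3},\qquad\text{so that}\quad g\le\rho\le1+\tfrac43\theta .$$

For $d\ge3$, $F$ is strictly concave in the three coefficients of $K$. Its stationarity conditions have the solution
$$K_*=g(2g-1)-(4g^2-1)s+g(2g+1)s^2 .$$
This polynomial is strictly positive, so it is an interior, nondegenerate maximum.

For $d=2$, write $K=\kappa[1-q(1-s)]^2$ and $F=\kappa Q_2(q)-\kappa^2Q_4(q)$. The maximum over $\kappa$ is $Q_2^2/4Q_4$. Integration by parts and evaluation of the Beta integrals give
$$q(q-1)(2Q_2'Q_4-Q_2Q_4')=Q_2-2Q_4=-c\,q(q-1)(q-q_-)(q-q_+),$$
with $c>0$ and $q_\pm=g+\frac12\pm\frac\rho2$. The ratio $Q_2^2/4Q_4$ has the same limit at $q=\pm\infty$. Its unique maximum is therefore at $q_+$ and is nondegenerate, and
$$K_*=[1-q_+(1-s)]^2 .$$
In both cases $K_*(1)=1$.

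### 4.2 Perturbations

From now on $u=a/\bar a$. Collect the scaled moments $b_j/(t^{j+1}\bar a^{1+\alpha})$ and $m_j/(t^{j+1}\bar a^\alpha)$ in a vector $x\in\mathbb R^8$. Put $\Omega=2a_0^{2+\alpha}L$, and denote $d/dL$ by a prime. The exact equations are
$$x'=-[E+O(1/L)]x+G(u),\qquad u'=\frac\Omega{\bar a}\,u^\alpha(1-\bar au)\langle K^2-uK\rangle+O(1)\,u .$$
The $O$-terms depend only on time. The matrix $E$ is diagonal, with entries $\theta+j$ for $j\le2$ and $2\theta+j$ for $j\le4$. The first three entries of $G$ equal $u^{1+\alpha}$ and the last five equal $u^\alpha$. The scaling state is $u=1$, $x=x_*=E^{-1}G(1)$.

We have $\Phi_t=\Omega\,x\cdot\chi(K)$, where $\chi(K)=([K]_j,-[K^2]_j)$. For $x$ near $x_*$, let $K_x$ be the maximizer of $x\cdot\chi(K)$ and $F(x)$ its maximum value. Laplace's method gives
$$\Omega^{-1}\ln S\to F(x)-F_*,\qquad \langle K(1)^n\rangle\to K_x(1)^n ,$$
uniformly near $x_*$ and together with first derivatives in $x$. The derivatives of the second expression are covariances multiplied by $\Omega$, so they are given by the Gaussian term. All the maxima related by reflection or transverse rotation have the same $K_x$.

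Write $\chi=\chi(K_*)=\nabla F(x_*)$, and let $B=dG/du$ at $u=1$. Then $\chi\cdot B=1$. Rescaling $s$ and $K$ shows that $F(e^{-\lambda E}x)=F(x)$, so $\chi(K_x)\cdot Ex=0$. Differentiating this identity at $x_*$ gives $\delta K_x(1)=\chi\cdot E\,\delta x$.

The difference $z=(\delta x,\delta u)$ of two solutions of one family, both near $(x_*,1)$, therefore satisfies
$$\begin{aligned}
\delta x'&=-E\,\delta x+B\,\delta u+o(|z|),\\
\delta u'&=(\Omega/\bar a)\,[\chi\cdot E\,\delta x-\delta u+o(|z|)],\\
\chi\cdot\delta x&=o(|z|).
\end{aligned} \tag{13}$$
The last line comes from $S=1-\bar au$. Here $o(|z|)$ can be made an arbitrarily small multiple of $|z|$ by shrinking the neighbourhood and taking $t$ large.

Since $\Omega/\bar a\to\infty$, the combination $\delta u-\chi\cdot E\,\delta x$ relaxes rapidly to $o(|z|)$. Integrating (13) over $n\le L\le n+1$ gives $|z(L)|\lesssim|z(n)|$ and
$$z(n+1)=\mathsf T z(n)+o(|z(n)|), \tag{14}$$
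where
$$\mathsf Tz=(y,\ \chi\cdot Ey),\qquad y=e^{\mathsf M}(\delta x-B\,\chi\cdot\delta x),\qquad \mathsf M=-E+B\,(\chi\cdot E).$$
The matrix $\mathsf M$ preserves the hyperplane $\chi\cdot\delta x=0$. By the determinant formula for a rank-one perturbation, its characteristic polynomial there is $\det(\lambda+E)D(\lambda)$, with
$$D(\lambda)=\chi\cdot(\lambda+E)^{-1}B=\int_0^1s^\lambda\big[(1+\alpha)s^{\theta-1}K_*-\alpha s^{2\theta-1}K_*^2\big]ds .$$
The eigenvalues of $\mathsf T$ are the seven corresponding numbers $e^\lambda$, and zero twice.

### 4.3 The characteristic polynomial

The integrand of $F$ vanishes at $s=1$ when $K=K_*$. Integrating it by parts against $s^\lambda$ gives
$$(\lambda+2\theta)D=(\lambda+1)I_1-\alpha I_2,$$
where, with $\dot K_*=dK_*/ds$,
$$I_1=\int_0^1s^{\lambda+\theta-1}K_*\,ds,\qquad I_2=\int_0^1s^{\lambda+1}(s^{\theta-1}-2s^{2\theta-1}K_*)\dot K_*\,ds .$$
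Stationarity under dilations and translations of $s$ makes $I_2$ vanish at $\lambda=0$ and $\lambda=-1$. With $\Pi=\prod_{j=1}^4(\lambda+2\theta+j)$, the elementary integrals take the form
$$I_1=\frac{W}{(\lambda+\theta)(\lambda+\theta+1)(\lambda+\theta+2)},\qquad I_2=-\frac{\dot K_*(1)\,\lambda(\lambda+1)\,U}{(\lambda+\theta+1)(\lambda+\theta+2)\,\Pi},$$
where $U=\lambda^3+U_2\lambda^2+U_1\lambda+U_0$ and the other quantities are as follows.

| | $d\ge3$ | $d=2$ |
|---|---|---|
| $\dot K_*(1)$ | $2g+1$ | $2g+1+\rho$ |
| $W$ | $\lambda^2+3g^2-1$ | $\lambda^2-\rho\lambda+\frac{5g^2-2}3+g\rho$ |
| $U_2$ | $3+\theta$ | $\frac72+2\theta-\frac52\rho$ |
| $U_1$ | $8+19\theta+10\theta^2$ | $\frac{13}2+14\theta+6\theta^2-(\frac92+2\theta)\rho$ |
| $U_0$ | $12+40\theta+38\theta^2+12\theta^3$ | $7+23\theta+21\theta^2+6\theta^3+(1+\theta+\theta^2)\rho$ |

The characteristic polynomial is thus $(\lambda+1)P(\lambda)$, with
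$$P=W\Pi+\alpha\dot K_*(1)\,\lambda(\lambda+\theta)\,U. \tag{15}$$

**Lemma 2.** *For every $\alpha>0$, all six roots of $P$ have negative real part if $d\ge3$. If $d=2$, four have negative real part and the other two form a nonreal pair with positive real part.*

*Proof.* Put $\lambda=i\omega$ and $X=\omega^2$, with $\omega>0$, and recall that $0<\theta<1/2$. We use the argument principle.

For $d\ge3$, expansion gives
$$\operatorname{Re}[(\lambda+\theta)U\,\overline\Pi]=X(X^3-A_3X^2+A_2X+A_1)+\theta U_0\Pi(0),$$
where
$$\begin{aligned}
A_3&=13+38\theta+19\theta^2,\\
A_2&=34+266\theta+483\theta^2+294\theta^3+52\theta^4,\\
A_1&=408+2332\theta+5306\theta^2+6386\theta^3+4368\theta^4+1600\theta^5+240\theta^6 .
\end{aligned}$$
Comparison of coefficients shows that $A_2>\frac3{25}A_3^2$. Also,
$$A_1-\tfrac9{125}A_3^3>249+944\theta-1620\theta^3-2572\theta^4-1364\theta^5-254\theta^6>0 ,$$
since the negative terms sum to less than $820\,\theta$ in absolute value. The cubic in $X$ therefore exceeds $(X-\frac35A_3)^2(X+\frac15A_3)\ge0$.

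As $W(i\omega)$ is real, we conclude that $\operatorname{Im}(P/\Pi)>0$. This ratio is positive at $\omega=0$ and asymptotic to $-\omega^2$. Its argument increases by $\pi$, so that of $P$ increases by $3\pi$. All six roots lie in the left half-plane.

For $d=2$, write $\Pi=(\lambda+4+2\theta)\Pi_3$. Using $\rho\ge g$,
$$\begin{aligned}
\frac{\operatorname{Im}(W\Pi_3)}\omega&=X^2-\Big(\frac{41g^2-5}3-5g\rho\Big)X+\frac{(5g^2-2)(12g^2-1)}3+g\rho(4g^2+1)\\
&\ge X^2-\frac{26g^2-5}3X+\frac{72g^4-26g^2+2}3>0 .
\end{aligned}$$
The last quadratic has discriminant $-(188g^4-52g^2-1)/9<0$.

The same bound on $\rho$ gives
$$U_2\le1,\qquad U_1\le2+\tfrac{15}2\theta+4\theta^2,\qquad U_0\ge8+25\theta+23\theta^2+7\theta^3 .$$
Hence
$$\begin{aligned}
\operatorname{Re}\big[(\lambda+\theta)U\,\overline{(\lambda+4+2\theta)}\big]
&=(U_0-U_2X)(X+4\theta+2\theta^2)-(4+\theta)X(U_1-X)\\
&\ge3X^2-13\theta X+32\theta>0 .
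\end{aligned}$$
Both terms of $P/(\lambda+4+2\theta)$ thus have positive imaginary part. This function is positive at $\omega=0$ and asymptotic to $i\omega^5$. The argument of $P$ therefore increases by $\pi$, so exactly two roots lie in the right half-plane.

They are not real. Indeed $W>0$ on the real axis, and $\rho\le1+\frac43\theta$ makes all the coefficients of $U$ positive, so $P(\lambda)>0$ for $\lambda\ge0$. ∎

### 4.4 Damping and its absence

For $d\ge3$ define
$$\sigma(\alpha)=\min\{-\operatorname{Re}\lambda:\ (\lambda+1)P(\lambda)=0\}>0 .$$

**Theorem 2.** *Let $\alpha>0$.*

*(i) For $d\ge3$, settling data exist and form an open subset of each family. Any two settling solutions of one family satisfy*
$$\limsup_{t\to\infty}\frac{\ln|a_1(t)/a_2(t)-1|}{\ln t}\le-\sigma(\alpha).$$
*For a fixed first solution, equality holds for almost every settling second solution.*

*(ii) For $d=2$ there is $\delta(\alpha)>0$ such that almost every datum in every family satisfies*
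$$\limsup_{t\to\infty}a/a_*\ge(1+\delta)\liminf_{t\to\infty}a/a_* .$$
*These solutions do not settle, and $R_y\,(t/\ln t)^{-\theta/2}$ has no limit.*

*Proof.* We first apply the standard invariant-cone argument [13] to (14). Suppose that $j\ge1$ eigenvalues of $\mathsf T$ lie outside a circle of radius $\varrho$ and that none lies on it. Split $z=z^++z^-$ into the corresponding spectral components, and use adapted norms. Fix a small $\eta>0$. Once the error in (14) is small enough, the cone $|z^+|>\eta|z^-|$ is invariant, and within it $|z^+|$ grows by at least $\varrho$ per step.

Consider a set of solutions that stay near $(x_*,1)$ for $L\ge n$ and whose differences are $o(\varrho^L)$. At $L=n$ these differences must satisfy $|z^+|\le\eta|z^-|$, as well as $\chi\cdot\delta x=o(|z|)$. These are $j+1$ independent restrictions, because $\chi\cdot\delta x$ vanishes on the range of $\mathsf T$. The states thus lie on a Lipschitz graph of dimension $8-j$. The eight moments at time $n$ depend diffeomorphically on their initial values. The corresponding data therefore form a null set, and so does the union over $n$.

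For (ii), take $\varrho$ slightly larger than one, so that $j=2$ by Lemma 2. If $u$ eventually stays close to one, then $x$ eventually stays close to $x_*$. By the preceding argument this happens only for a null set of data.

If $u$ eventually lies in $[u_-,u_+]$, comparison of $\Phi_t$ with $F$ in (12) gives
$$u_-^{2+2\alpha}u_+^{-\alpha}\le1\le u_+^{2+2\alpha}u_-^{-\alpha}.$$
A ratio $u_+/u_-$ close to one thus forces $u$ close to one. This proves the inequality in (ii). The upper limit is positive and finite by Theorem 1, so the solution does not settle. The statement about $R_y$ follows from Section 4.1.

For (i), $\mathsf T$ has spectral radius $e^{-\sigma}<1$, so (14) is a contraction in an adapted norm. Continuous dependence on the data gives openness. For two settling solutions the relative error in (14) tends to zero, which gives $|z|\le t^{-\sigma+o(1)}$.

To prove sharpness, note that the diagonal entries of $E$ are distinct and that no entry of $\chi$ vanishes. The function $\chi\cdot e^{-\xi E}y$ on $0\le\xi\le1$ therefore determines $y$. The first and third lines of (13) then give
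$$|z(n)|\lesssim\sup_{n\le L\le n+1}|\delta u| .$$
Solutions with $\delta u=O(t^{-\sigma-\varepsilon})$ relative to a fixed solution thus have mutual differences $z=O(t^{-\sigma-\varepsilon})$. They form a null set by the cone argument with $e^{-\sigma-\varepsilon}<\varrho<e^{-\sigma}$. Taking the union over rational $\varepsilon>0$ proves the claim.

It remains to construct a settling datum. The deviation $(x-x_*,u-1)$ obeys (14) with an extra additive term that tends to zero. At a large time $T$, take $u=1$ and $x=(1+o(1))x_*$, with the factor chosen by continuity so that $S=1-\bar a$. By contraction, this solution stays near the scaling state and converges to it. Equation (1) is autonomous, so its structure factor at time $T$ is an admissible settling datum. ∎

## 5 Results and discussion

Theorem 1 establishes the exponents of [10] and the logarithms of [11] whether or not the solution oscillates. It also bounds the excess viscosity $\Delta\eta=-S\langle k_xk_y\rangle/\gamma$ and the normal stress $\Delta N_1=S\langle k_y^2-k_x^2\rangle$ at all late times:
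$$|\Delta\eta|\lesssim t^{-1}(\ln t/t)^{1/(2+\alpha)},\qquad |\Delta N_1|\lesssim(\ln t/t)^{1/(2+\alpha)} .$$

A root $\lambda=-\sigma\pm i\omega$ of (15) describes a relative modulation $t^{-\sigma}\cos(\omega\ln t+\varphi)$ in the limiting linear equation. For $d\ge3$, expansion of (15) gives the leading roots
$$\lambda\simeq-0.64\,\alpha\pm i\frac{\sqrt{23}}2\quad(\alpha\to0),\qquad \lambda\simeq-\frac{13}{9\alpha}\pm\frac{2i}{\sqrt{3\alpha}}\quad(\alpha\to\infty).$$
The damping is therefore not monotonic in $\alpha$: it disappears at both ends. For small $\alpha$ the longest-lived oscillation is the one of constant mobility. For large $\alpha$ it is a second, slower oscillation, which has no counterpart at $\alpha=0$. The leading roots are approximately $-0.57\pm2.39i$ for $\alpha=1$ and $-0.52\pm0.84i$ for $\alpha=2$.

Equation (15) also identifies the cause of the damping. If the mobility were prescribed to be $\bar a^\alpha$ and did not respond to perturbations, the characteristic function would be $I_1$, whose zeros are those of $W$. In $d\ge3$ these are purely imaginary. The power-law damping thus comes from the response of the mobility to the oscillation of $a$, and its mere decrease in time would not produce it.

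In $d=2$ the zeros of $W$ have real part $\rho/2>0$, and Lemma 2 shows that the response of the mobility never overcomes this instability. For $\alpha=1$ the unstable roots are approximately $0.59\pm2.13i$. The decrease of amplitude reported in [10] over a finite range of strain consequently cannot continue to zero for generic data. There is no conflict with a decrease at intermediate times, since Theorem 2 concerns $t\to\infty$ and the expansion parameter is only $1/\ln t$.

In conclusion, the growth laws of the sheared model hold for all admissible data, while the damping proposed in [10] operates in three or more dimensions and fails in two. Some questions remain. We have not shown that every solution settles in $d\ge3$. In $d=2$ we have not shown that the persistent motion is exactly log-periodic, and a particular datum could belong to the exceptional null set. All our results concern the self-consistent equation (1), and their extension to the full scalar model is open.
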